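\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\bar q}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\OF}{\mathrm{OF}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
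\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Odd symplectic flag varieties and type B]{Quantum Cohomology of Odd Symplectic Flag Varieties from Type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14N15, 14M15}

\begin{abstract}
An odd symplectic flag variety $X$ parametrizes isotropic flags for a skew form of maximal rank on $\C^{2n-1}$. It is a smooth Schubert variety of type C, and in general it is not homogeneous. We prove that its quantum cohomology ring is an explicit quotient of that of a homogeneous space of type B, the variety $Y$ of orthogonal flags in $\C^{2n+1}$. After inverting the quantum parameters, $\QH^*(X)$ is the direct factor of $\QH^*(Y)$ fixed by the Seidel involution. This expresses every three-point, genus zero Gromov-Witten invariant of every odd symplectic flag variety through those of $Y$. We deduce an equivariant quantum Chevalley formula, a basis with nonnegative structure constants, and Conjecture $\cO$ whenever no quantum parameter has degree one. The proof rests on a quantum version of the coincidence between the Schubert calculus of types B and C.
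\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and integers $0=k_0<k_1<\dots<k_r=k\le n$. We consider three varieties of isotropic flags $F_{k_1}\subset\dots\subset F_{k_r}$:
\[
X=\IF(k_1,\dots,k_r;2n-1),\quad Z=\IF(k_1,\dots,k_r;2n),\quad Y=\OF(k_1,\dots,k_r;2n+1).
\]
The form is skew-symmetric of maximal rank for $X$ and $Z$, and symmetric and nondegenerate for $Y$. Thus $Z$ and $Y$ are homogeneous under $\Sp_{2n}$ and $\SO_{2n+1}$. The \emph{odd symplectic flag variety} $X$ is a smooth Schubert variety $\iota:X\hookrightarrow Z$, studied by Mihai \cite{Mihai}. It is a basic test case for quantum Schubert calculus without a transitive group action.

Most of what is known about the quantum cohomology of $X$ concerns the Grassmannians $\IG(k,2n-1)$, where $r=1$. Pech \cite{Pech} determined the ring for $k=2$, and found negative Schubert structure constants. Mihalcea and Shifler \cite{MS} proved an equivariant quantum Chevalley formula for all $k$, which determines the other products recursively. It was used in \cite{LMS} to verify Conjecture $\cO$ of Galkin, Golyshev and Iritani \cite{GGI}. Gonzales, Pech, Perrin and Samokhin \cite{GPPS} obtained enumerativity results and a presentation of the ring. For $r>1$ there are partial results, see \cite{BSS}. A program extending Peterson's theory to Schubert varieties is proposed in \cite{LRY}.

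In this paper we determine the whole quantum product on $X$, for all $r$, in terms of the one on $Y$. Although $X$ lies in $Z$, it is $Y$ that has the same first Chern class as $X$. The closest earlier result is due to Kresch and Tamvakis \cite{KT}, who related the Gromov-Witten (GW) invariants of the Lagrangian Grassmannian $\IG(n-1,2n-2)$ to those of $\OG(n,2n+1)$. This is the case $r=1$, $k=n$, in which $X$ is homogeneous.

\subsection{Statement of results}\label{ss:results}
Cohomology has rational coefficients. Let $T=(\C^*)^n$ be the common maximal torus of $\Sp_{2n}$ and $\SO_{2n+1}$, with characters $t_1,\dots,t_n$. It acts on the kernel of the form on $\C^{2n-1}$ through $t_1$, and $T'=\ker t_1$ is the maximal torus of $\Sp_{2n-2}$.

Let $W^P$ be the set of words $w=(w(1),\dots,w(k))$ in the alphabet $1<\dots<n<\bar n<\dots<\bar 1$ whose letters have distinct absolute values and increase in each \emph{block} $w(k_{j-1}+1),\dots,w(k_j)$. This set indexes the Schubert classes $\sigma_w$ of $Z$ and $\tau_w$ of $Y$. Let $b(w)$ be the number of barred letters of $w$. Let $sw$ be the word obtained by exchanging $1$ and $\bar1$ and sorting the blocks. The words not containing $\bar 1$ form a subset $W^{odd}$, which indexes the Schubert varieties $X(w)\subset X$. The classes $\xi_w=\iota^*\sigma_w$, $w\in W^{odd}$, form the basis Poincar\'e dual to the classes $[X(w)]$.

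Let $\cS_i$ be the tautological bundle of rank $k_i$, and put $\cS=\cS_r$ and $h_i=c_1^T(\cS_i^*)$. On all three varieties the \emph{degree} of a curve is the vector $d=(d_1,\dots,d_r)$ of degrees of the $h_i$. Put
\[
\eps_j=(\underbrace{0,\dots,0}_{j-1},1,\dots,1),\qquad \bq^{\,d}=4^{-d_r}q^d .
\]
We write $\star$ for the quantum product of $X$, with the usual parameters $q$. On $Y$ we use the rescaled parameters: $\QH_T^*(Y)$ is $H_T^*(Y)[q_1,\dots,q_r]$ with the product
\[
\tau_u\circ\tau_v=\sum_{w,d}N_{u,v}^{w,d}\,\bq^{\,d}\,\tau_w ,
\]
where the $N_{u,v}^{w,d}$ are the equivariant GW invariants of $Y$.

Finally, let $p_j(w)$ be the least element of $\{1,\dots,n\}$ which is not the absolute value of a letter in the first $j-1$ blocks of $w$. Define a $\Q[t]$-linear operator $\partial_j$ on $H^*_T(Z)$ as follows. If $\overline{p_j(w)}$ occurs in block $j$ of $w$, then $\partial_j\sigma_w=\sigma_{w'}$, where $w'$ is obtained by removing the bar from this letter and sorting. Otherwise $\partial_j\sigma_w=0$.

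\begin{thm}\label{thm:main}
The $\Q[t_2,\dots,t_n][q]$-linear map $\Psi:\QH^*_{T'}(Y)\to\QH^*_{T'}(X)$ given by
\[
\Psi(\tau_w)=2^{-b(w)}\,\iota^*\Big(\prod_{j=1}^r\big(1+\tfrac12q^{\eps_j}\partial_j\big)\sigma_w\Big)
\]
is a surjective homomorphism of algebras. Its kernel has a basis consisting of the elements
$\tau_w-\bq^{\,\eps_j}\tau_{sw}$, where $1\le j\le r$ and $w$ contains $\bar1$ in block $j$.
\end{thm}

For Grassmannians the theorem is a closed formula for all the structure constants.

\begin{cor}\label{cor:grass}
Let $X=\IG(k,2n-1)$ and $Y=\OG(k,2n+1)$. For $u,v\in W^{odd}$ the following holds in $\QH^*_{T'}(X)$:
\[
\xi_u\star\xi_v=\sum_{w\in W^{odd},\ d\ge0}2^{\,b(u)+b(v)-b(w)-2d}\big(N_{u,v}^{w,d}+N_{u,v}^{sw,d-1}\big)\,q^d\,\xi_w .
\]
The term $N_{u,v}^{sw,d-1}$ is omitted if $d=0$ or if $w$ does not contain the letter $1$.
\end{cor}

Thus results on $Y$ pass to $X$. Examples are the quantum Pieri and Giambelli formulas of \cite{BKT1,BKT2}, and the description of the $N_{u,v}^{w,d}$ by the homology of an affine Grassmannian \cite{LS}. The next two corollaries are non-equivariant. Let $z=s(1,\dots,k)$; then $\tau_z$ is the Seidel class of $Y$.

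\begin{cor}\label{cor:seidel}
The element $\Sigma=\bq^{\,-\eps_1}\tau_z$ satisfies $\Sigma\circ\Sigma=1$, and $\Psi$ induces an isomorphism
\[
\QH^*(Y)[q^{-1}]/(\Sigma-1)\simeq\QH^*(X)[q^{-1}].
\]
In particular $\QH^*(X)[q^{-1}]$ is a direct factor of $\QH^*(Y)[q^{-1}]$.
\end{cor}

\begin{cor}\label{cor:O}
(a) The classes $\Psi(\tau_w)$, $w\in W^{odd}$, form a $\Q[q]$-basis of $\QH^*(X)$ whose structure constants are polynomials in $\bq$ with nonnegative integer coefficients.

(b) If $(k_{r-1},k_r)\ne(n-1,n)$, then $X$ satisfies Conjecture $\cO$.
\end{cor}

Theorem \ref{thm:main} comes from a comparison of the two homogeneous spaces. It is classical that $Y$ and $Z$ have the same rational cohomology, with $\sigma_w=2^{b(w)}\tau_w$; see \cite{BH} and Lemma \ref{lemma:BC}. Their quantum rings have different gradings. We show that the coincidence is restored by twisting. Let $*_\mu$ be the quantum product of $Z$ twisted by the Euler class of $\cS^*$, where $\mu$ is an extra equivariant parameter scaling the fibres (see \S\ref{ss:twisted}). Put
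\begin{equation}\label{E:Phi}
\Phi=\prod_{j=1}^r\big(1-\tfrac12q^{\eps_j}\partial_j\big),\qquad B_i=\sum_{j\le i}q^{\eps_j}\partial_j .
\end{equation}

\begin{thm}\label{thm:BC}
The map $\Phi$ is an isomorphism of $\Q[t][q]$-algebras from $(H_T^*(Z)[q],*_0)$ onto $\QH_T^*(Y)$. For arbitrary $\mu$ and $\gamma\in H^*_T(Z)$,
\[
h_i*_\mu\gamma=\Phi^{-1}\big(\Phi(h_i)\circ\Phi(\gamma)\big)+\mu B_i\gamma .
\]
\end{thm}

Here $\Phi(h_i)=h_i$, except that $\Phi(h_r)=h_r-q_r/2$ when $(k_{r-1},k_r)=(n-1,n)$. So the right side is given by the Chevalley formula of $Y$ \cite{FW,Mihalcea}. Taking $\mu=-t_1$ gives a formula on $X$ for the full torus.

\begin{cor}[Chevalley formula]\label{cor:chev}
For $w\in W^{odd}$ the following holds in $\QH^*_T(X)$:
\[
h_i\star\xi_w=\iota^*\Big(\Phi^{-1}\big(\Phi(h_i)\circ\Phi(\sigma_w)\big)-t_1B_i\sigma_w\Big).
\]
These products determine the ring $\QH^*_T(X)$.
\end{cor}

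Two limitations should be noted. When $t_1\ne0$ we have a closed formula only for products with divisors. Also, we do not give a positive combinatorial rule for the numbers $N_{u,v}^{w,d}$ themselves, comparable to the rule of \cite{HY} for the ordinary cohomology in type A.

The proof of Theorem \ref{thm:BC} has three steps. First, an estimate for curve neighborhoods, in the spirit of \cite{BM,MS}, shows that $h_i*_\mu$ has degree one in $\mu$, with linear term $\mu B_i$. Second, the mirror theorem and Legendre's duplication formula identify the $J$-function of $Y$ with the twisted $J$-function of $Z$ at $\mu=-\hbar/2$. Third, the resulting gauge transformation is forced by the first step to be independent of $\hbar$. The equation it satisfies then splits in two. One half says that it intertwines the products, and the other half computes it.

\subsection{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:quantum} fix notation and recall twisted quantum cohomology. The three steps above occupy sections \ref{s:nbhds}, \ref{s:J} and \ref{s:comparison}. In section \ref{s:odd} we restrict to $X$ and prove Theorem \ref{thm:main}. Section \ref{s:O} treats positivity and Conjecture $\cO$, and section \ref{s:examples} contains examples.

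\section{Preliminaries}\label{s:prelim}

\subsection{The three flag varieties}
Let $e_1,\dots,e_n,e_{\bar n},\dots,e_{\bar1}$ be a symplectic basis of $\C^{2n}$, in which $e_a$ pairs with $e_{\bar a}$. The torus $T$ acts on $e_a$ and $e_{\bar a}$ with weights $t_a$ and $-t_a$. The orthogonal space $\C^{2n+1}$ has one more basis vector, of weight $0$. We identify a character with the equivariant first Chern class of the corresponding representation.

The variety $X\subset Z$ consists of the flags contained in $e_1^\perp$. It is the zero locus of the section of $\cS^*$ given by the coordinate $e_{\bar1}^*$. This section is transverse to zero, by Bertini's theorem and the transitivity of $\Sp_{2n}$ on nonzero linear forms. It is a $T$-invariant section of $\cS^*\otimes\C_{-t_1}$.

Put $m_i=k_{i+1}-k_{i-1}$ for $i<r$, and $m_r=2n-k_r-k_{r-1}$. Then, non-equivariantly,
\[
c_1(X)=\sum m_ih_i,\qquad c_1(Y)=\sum m_ih_i,\qquad c_1(Z)=h_r+\sum m_ih_i .
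\]
We write $|d|=\deg q^d=\sum m_id_i$. Thus $|\eps_j|=2n-k_j-k_{j-1}$. All $m_i$ are at least $2$, except that $m_r=1$ when $(k_{r-1},k_r)=(n-1,n)$. The $h_i$ form a basis of the Picard group of each variety, except that for $Y$ with $k=n$ one must replace $h_r$ by $h_r/2$. In particular a curve class is determined by its degree.

\subsection{Schubert classes}
The Weyl group $W$ of both groups consists of signed permutations, and $W^P$ is identified with the set of minimal length representatives for $W/W_P$. The positive roots of $\Sp_{2n}$ are $R^+=\{t_a\pm t_b: a<b\}\cup\{2t_a\}$, and $R_P^+$ denotes those of the Levi subgroup. Let $Z(w)\subset Z$ be the Schubert variety of dimension $\ell(w)$. The class $\sigma_w$ is that of the opposite Schubert variety, of codimension $\ell(w)$, and similarly for $\tau_w$. By \cite{Mihai}, $X$ is a Schubert variety, and $Z(w)\subset X$ exactly when $w\in W^{odd}$. Hence $\iota_*$ is injective, and $\iota^*$ is surjective with kernel spanned by the $\sigma_w$ with $w\notin W^{odd}$.

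\begin{lemma}\label{lemma:BC}
Restriction to the fixed points identifies $H_T^*(Z)$ and $H_T^*(Y)$ with the same subring $H$ of $\bigoplus_{v\in W^P}\Q[t]$. The classes $h_i$ correspond, and $\sigma_w=2^{b(w)}\tau_w$.
\end{lemma}

\begin{proof}
Choose a reduced word $v=s_{i_1}\cdots s_{i_l}$. By Billey's formula \cite{Billey}, the restriction to $v$ of the Schubert class of $w$ is a sum, over the reduced subwords for $w$, of products of the roots $s_{i_1}\cdots s_{i_{p-1}}(\alpha_{i_p})$. The two root systems differ only in the simple root $\alpha_n$, which is $2t_n$ or $t_n$. Every reduced word for $w$ contains $s_n$ exactly $b(w)$ times. Finally $h_i|_v=-v(t_1+\dots+t_{k_i})$ on both varieties.
\end{proof}

Let $K=\Q(t_1,\dots,t_n)$ and $H_K=H\otimes_{\Q[t]}K=\bigoplus_vK$. The classes $h_i$ separate the fixed points, so they generate the $K$-algebra $H_K$. We fix monomials $P_w$, $w\in W^P$, such that
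\begin{equation}\label{E:cyclic}
\text{the classes }P_w(h_1,\dots,h_r)\text{ form a $K$-basis of }H_K .
\end{equation}
This is the reason why equivariant Chevalley formulas determine the ring; cf.\ \cite{Mihalcea} and \cite[\S5]{BCMP}.

\subsection{The operators $\partial_j$}
Let $\beta_j=2t_{k_{j-1}+1}\in R^+$.

\begin{lemma}\label{lemma:length}
For $u\in W^P$ we have $\ell(us_{\beta_j}W_P)\le\ell(u)+|\eps_j|$. Equality holds if and only if the unbarred letter $p_j(u)$ occurs in block $j$ of $u$. In that case $us_{\beta_j}W_P$ is obtained by putting a bar on this letter.
\end{lemma}

\begin{proof}
The length of a coset $vW_P$ is the number of $\alpha\in R^+\setminus R_P^+$ with $v\alpha<0$. Put $a=k_{j-1}+1$, and let $\Delta$ consist of the roots $2t_a$, $t_a+t_b$ for $a<b\le k_j$, and $t_a\pm t_b$ for $b>k_j$. This set has $|\eps_j|$ elements, and $s_{\beta_j}$ permutes its complement in $R^+\setminus R^+_P$. This proves the inequality. Equality means that $u\alpha>0$ and $us_{\beta_j}\alpha<0$ for all $\alpha\in\Delta$. Equivalently, $u(2t_a)>0$ and $u(t_a\pm t_b)>0$ for all $b>a$. This says that $u(a)=p_j(u)$.
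\end{proof}

Thus $\partial_j$ lowers the degree by $|\eps_j|$. It does not change the set of absolute values in any block, so it does not change any $p_i(w)$. Therefore $\partial_j^2=0$ and $\partial_i\partial_j=\partial_j\partial_i$. With $\theta_i=q_i\,\partial/\partial q_i$, the operator in (\ref{E:Phi}) satisfies
\begin{equation}\label{E:PhiODE}
\Phi=\exp\Big(-\tfrac12\sum_jq^{\eps_j}\partial_j\Big),\qquad
\Phi^{-1}=\prod_j\big(1+\tfrac12q^{\eps_j}\partial_j\big),\qquad
\theta_i\Phi=-\tfrac12\Phi B_i .
\end{equation}

\section{(Twisted) Quantum cohomology}\label{s:quantum}

\subsection{The twisted product}\label{ss:twisted}
We follow \cite{CG,IMM}. Let $\cX$ be one of our homogeneous spaces, or a flag variety of type A. Let $\cE$ be a globally generated equivariant vector bundle on $\cX$. On $\Mb_{0,m}(\cX,d)$ there is a vector bundle $\cV_d(\cE)$ of rank $\int_dc_1(\cE)$. Its fibre at a stable map $f:(C,x_1,\dots,x_m)\to\cX$ is $H^0(C,f^*\cE(-x_m))$. The \emph{$\cE$-twisted quantum product} is
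\[
\gamma_1*\gamma_2=\sum_dq^d(\ev_3)_*\big(\ev_1^*\gamma_1\cdot\ev_2^*\gamma_2\cdot e(\cV_d(\cE))\big),
\]
where $e$ is the equivariant Euler class. It is commutative and associative, with unit $1$. For $\cE=0$ it is the usual quantum product. By the divisor axiom, the operator $D_i=h_i*$ is
\begin{equation}\label{E:divisor}
D_i\gamma=h_i\gamma+\sum_{d\ne0}d_i\,q^d(\ev_2)_*\big(\ev_1^*\gamma\cdot e(\cV_d(\cE))\big),
\end{equation}
computed on $\Mb_{0,2}(\cX,d)$. The product $*_\mu$ on $H[\mu][q]$ is the case $\cX=Z$, $\cE=\cS^*\otimes\C_\mu$. Here $\mu$ is the standard character of an extra factor $\C^*$ acting trivially on $Z$.

\begin{lemma}\label{lemma:restrict}
The map $\iota^*:(H[q],*_{-t_1})\to\QH_T^*(X)$ is a homomorphism of algebras.
\end{lemma}

\begin{proof}
Let $\cE=\cS^*\otimes\C_{-t_1}$. By \cite{KKP}, the virtual class of $\Mb_{0,3}(X,d)$ pushes forward to the Euler class of the bundle with fibres $H^0(C,f^*\cE)$ on $\Mb_{0,3}(Z,d)$. This class equals $e(\cV_d(\cE))\cdot\ev_3^*e(\cE)$. Hence
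\[
\iota_*(\iota^*\gamma_1\star\iota^*\gamma_2)=e(\cE)\cdot(\gamma_1*_{-t_1}\gamma_2)=\iota_*\iota^*(\gamma_1*_{-t_1}\gamma_2),
\]
and $\iota_*$ is injective.
\end{proof}

\subsection{The fundamental solution}
Let $\psi_2$ be the cotangent class at the second marked point of $\Mb_{0,2}(\cX,d)$. The operator
\[
L\gamma=\gamma+\sum_{d\ne0}q^d(\ev_2)_*\Big(\frac{\ev_1^*\gamma\cdot e(\cV_d(\cE))}{\hbar-\psi_2}\Big)
\]
satisfies the quantum differential equation
\begin{equation}\label{E:qde}
\hbar\,\theta_iL+h_iL=LD_i ,
\end{equation}
in which $h_i$ acts by cup product; see \cite[\S2]{IMM}. The small twisted \emph{$J$-function} is $J=L(1)$.

For $Y$, and for $Z$ with the product $*_\mu$, write (\ref{E:qde}) in the basis of fixed points. It computes the coefficient of $q^d$ in the entry $L_{uv}$ from lower coefficients, through division by $\hbar d_i+h_i|_u-h_i|_v$ for any $i$ with $d_i\ne0$. So these coefficients are expansions of elements of $K(\hbar)[\mu]$. In particular we may substitute $\mu=-\hbar/2$ in them.

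\section{Curve neighborhoods}\label{s:nbhds}

The \emph{curve neighborhood} of a closed subset $\Omega\subset Z$ is $\Gamma_d(\Omega)=\ev_2(\ev_1^{-1}\Omega)$, formed with $\Mb_{0,2}(Z,d)$. A root $\alpha\in R^+\setminus R_P^+$ has a degree $d(\alpha)$, with entries $\langle t_1+\dots+t_{k_i},\alpha^\vee\rangle$. It is a \emph{maximal root} of $d$ if it is maximal among the roots of $R^+\setminus R_P^+$ with $d(\alpha)\le d$. We use the following results of Buch and Mihalcea \cite{BM}, in which a dot denotes the Hecke product.

\begin{prop}\label{prop:BM}
There are elements $z_d\in W$, with $z_0=1$, such that the following hold for $u\in W$.
\begin{enumerate}
\item $\Gamma_d(Z(uW_P))=Z(u\cdot z_dW_P)$.
\item If $\alpha$ is a maximal root of $d$, then $z_dW_P=s_\alpha\cdot z_{d-d(\alpha)}W_P$.
\item If $\alpha$ is a maximal root of $d(\alpha)$ and $u\in W^P$, then
\[
\dim\Gamma_{d(\alpha)}(Z(u))\le\ell(u)+\textstyle\int_{d(\alpha)}c_1(Z)-1 .
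\]
Equality holds if and only if the right side is $\ell(us_\alpha W_P)$. In that case $\Gamma_{d(\alpha)}(Z(u))=Z(us_\alpha W_P)$, and its class is $(\ev_2)_*\ev_1^*[Z(u)]$. Otherwise $(\ev_2)_*\ev_1^*[Z(u)]=0$.
\end{enumerate}
\end{prop}

The root $\beta_j$ is the maximal root of $d(\beta_j)=\eps_j$. The basis $\sigma_w$ is dual to the basis $[Z(w)]$, and the operator $(\ev_2)_*\ev_1^*$ is self-adjoint. So part (3) and Lemma \ref{lemma:length} give
\begin{equation}\label{E:partial}
\partial_j=(\ev_2)_*\ev_1^*\quad\text{for the moduli space }\Mb_{0,2}(Z,\eps_j).
\end{equation}

\begin{lemma}\label{lemma:dim}
For every flag $F\in Z$ and every degree $d$ we have $\dim\Gamma_d(F)\le|d|$. If equality holds, then a general $F'\in\Gamma_d(F)$ satisfies $\dim(F_k\cap F'_k)=k-d_r$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a maximal root of $d$. It is also a maximal root of $d(\alpha)$. By parts (1) and (2) of Proposition \ref{prop:BM}, we have $\Gamma_d(F)=\Gamma_{d-d(\alpha)}(\Gamma_{d(\alpha)}(F))$ for the standard flag, and so for every flag by homogeneity. Take $F$ standard and iterate. We get $d=d(\alpha_1)+\dots+d(\alpha_l)$, where each $\alpha_i$ is a maximal root of its own degree, and Schubert varieties
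\[
Z(u_0)=\{F\},\qquad Z(u_i)=\Gamma_{d(\alpha_i)}(Z(u_{i-1})),\qquad Z(u_l)=\Gamma_d(F).
\]

Suppose that $d(\alpha_i)_r>0$. Then $\alpha_i$ is $2t_a$, or $t_a+t_b$ with $a<b$, or $t_a-t_b$ with $b>k$, and in each case $a\le k$. Let $j$ satisfy $k_{j-1}<a\le k_j$. Then $\alpha_i\le\beta_j$ and $\eps_j\le d(\alpha_i)$, so maximality forces $\alpha_i=\beta_j$. Thus exactly $d_r$ of the $\alpha_i$ belong to $\{\beta_1,\dots,\beta_r\}$, and $l\ge d_r$. By part (3) of the proposition,
\[
\dim\Gamma_d(F)\le\textstyle\int_dc_1(Z)-l=|d|+d_r-l\le|d| .
\]
If equality holds, then $l=d_r$, every $\alpha_i$ is some $\beta_j$, and equality holds at every step. By Lemma \ref{lemma:length}, each $u_i$ arises from $u_{i-1}$ by barring an unbarred letter. So $u_l$ consists of the letters $1,\dots,k$, exactly $d_r$ of them barred. The flags $F'$ in the Schubert cell of $u_l$ then satisfy $\dim(F_k\cap F_k')=k-d_r$.
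\end{proof}

The next result is the geometric input for the comparison theorem.

\begin{thm}\label{thm:linear}
Let $A_i$ be the operator $h_i*_0$. Then $h_i*_\mu=A_i+\mu B_i$.
\end{thm}

\begin{proof}
Fix $d\ne0$, and put $M=\Mb_{0,2}(Z,d)$ and $\cV=\cV_d(\cS^*)$. The bundle $\cV$ has rank $d_r$, and the Euler class in (\ref{E:divisor}) is $\sum_p\mu^pc^T_{d_r-p}(\cV)$. Let $\ev=(\ev_1,\ev_2)$, with image $\Gamma\subset Z\times Z$. The coefficient of $\mu^pq^d$ in $h_i*_\mu$ is $d_i$ times the operator defined by the correspondence
\[
\Theta_p=\ev_*\big(c^T_{d_r-p}(\cV)\cap[M]\big).
\]
The space $M$ is irreducible of dimension $\dim Z+|d|+d_r-1$. So $\Theta_p$ is an equivariant homology class on $\Gamma$ of complex dimension $\dim Z+|d|+p-1$. By Lemma \ref{lemma:dim}, $\dim\Gamma\le\dim Z+|d|$. Therefore $\Theta_p=0$ for $p\ge2$, and $\Theta_1=0$ unless $\dim\Gamma=\dim Z+|d|$.

Assume this equality. Then $\Theta_1$ is a multiple of $[\Gamma]$. The coefficient is the degree of $c_{d_r-1}(\cV)$ on the fibre of $\ev$ over a general point $(F,F')\in\Gamma$. By Lemma \ref{lemma:dim}, there is a $d_r$-dimensional space $U$ of linear forms on $\C^{2n}$ which vanish on $F'_k$, such that $U\to F_k^*$ is injective. For a stable map $f$ in the fibre, these forms give sections of $f^*\cS^*(-x_2)$ with independent values at $x_1$. Hence $U$ trivializes $\cV$ on the fibre, and $\Theta_1=0$ if $d_r\ge2$.

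If $d_r=1$, the proof of Lemma \ref{lemma:dim} shows that $d=\eps_j$ for some $j$. For $d=\eps_j$ we have $\Theta_1=\ev_*[M]$, which acts as $\partial_j$ by (\ref{E:partial}). The $i$-th entry of $\eps_j$ is $1$ if $j\le i$, and $0$ otherwise.
\end{proof}

\section{The $J$-functions}\label{s:J}

We recall the mirror theorem for bundles on flag varieties of type A. For $m\in\Z$ put
\[
(y)_m=\prod_{l\le m}(y+l\hbar)\Big/\prod_{l\le0}(y+l\hbar).
\]
Let $V$ be a representation of $T$ with distinct weights $\lambda_1,\dots,\lambda_N$, and let $\Fl=\Fl(k_1,\dots,k_r;V)$. Let $x_{i,1},\dots,x_{i,k_i}$ be the Chern roots of $\cS_i^*$, and write $x_a=x_{r,a}$. For an array $\delta=(\delta_{i,a})$ of nonnegative integers, put $d_i=\sum_a\delta_{i,a}$, $\delta_a=\delta_{r,a}$, and
\[
R_\delta=\prod_{i=1}^r\prod_{a\ne b}(x_{i,a}-x_{i,b})_{\delta_{i,a}-\delta_{i,b}}\Big/\prod_{i=1}^{r-1}\prod_{a,b}(x_{i,a}-x_{i+1,b})_{\delta_{i,a}-\delta_{i+1,b}} .
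\]
Let $\cF$ be a direct sum of Schur functors of $\cS^*$, each possibly tensored with a character. Each Chern root $\chi$ of $\cF$ is the sum of a character and a linear form $\sum c_ax_a$, and we put $\chi(\delta)=\sum c_a\delta_a$.

\begin{prop}[\cite{BCK,CFKS,CFK,Webb}]\label{prop:mirror}
Assume that $c_1(\Fl)-c_1(\cF)=\sum m_ih_i$ with all $m_i\ge1$. The equivariant $\cF$-twisted $J$-function of $\Fl$ is
\[
e^{g(q)/\hbar}\sum_\delta q^d\,R_\delta\,\frac{\prod_\chi(\chi)_{\chi(\delta)}}{\prod_{a=1}^k\prod_{b=1}^N(x_a+\lambda_b)_{\delta_a}} ,
\]
where $g(q)$ is a $\Q$-linear combination of the $q_i$ with $m_i=1$.
\end{prop}

The formula is due to \cite{BCK,CFKS}. Its equivariant twisted form follows from the wall-crossing theorem of \cite{CFK} and the calculation of the quasimap $I$-function in \cite{Webb}.

Let $J^Y$ be the $J$-function of $Y$, written with the parameters $\bq$. Let $J^\mu$ be the $J$-function of $Z$ twisted by $\cS^*\otimes\C_\mu$. By Lemma \ref{lemma:BC} both have coefficients in $H_K(\hbar)[\mu]$.

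\begin{prop}\label{prop:J}
There is $c\in\Q$, zero unless $m_r=1$, such that
\[
J^Y=e^{cq_r/\hbar}\,J^\mu\big|_{\mu=-\hbar/2}.
\]
\end{prop}

\begin{proof}
The variety $Z$ is the transverse zero locus of an invariant section of $\bigwedge^2\cS^*$ on the flag variety of $\C^{2n}$. Likewise $Y$ is cut out by a section of $\Sym^2\cS^*$ on the flag variety of $\C^{2n+1}$. So $J^\mu$ and $J^Y$ are the restrictions of the twisted $J$-functions for
\[
\cF=\textstyle\bigwedge^2\cS^*\oplus(\cS^*\otimes\C_\mu)\qquad\text{and}\qquad\cF=\Sym^2\cS^*.
\]
Indeed, \cite{KKP} gives these equalities after pushing forward to $\Fl$, and the push-forward is injective by localization. Proposition \ref{prop:mirror} applies in both cases, with the numbers $m_i$ of \S\ref{s:prelim}.

Restrict both formulas to the fixed point $w\in W^P$. In both cases this means substituting $x_{i,a}=-w(t_a)$. The terms indexed by $\delta$ have the common factor
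\[
R_\delta\prod_{a<b}(x_a+x_b)_{\delta_a+\delta_b}\Big/\prod_{a=1}^k\prod_{b=1}^n(x_a+t_b)_{\delta_a}(x_a-t_b)_{\delta_a}.
\]
The remaining factor is $q^d\prod_a(x_a+\mu)_{\delta_a}$ for $J^\mu$. For $J^Y$ it comes from the Chern roots $2x_a$ and from the zero weight of $\C^{2n+1}$, and it equals
\[
\bq^{\,d}\prod_a\frac{(2x_a)_{2\delta_a}}{(x_a)_{\delta_a}}
=\bq^{\,d}\prod_a4^{\delta_a}\prod_{l=1}^{\delta_a}\Big(x_a+\big(l-\tfrac12\big)\hbar\Big)
=q^d\prod_a\Big(x_a-\frac\hbar2\Big)_{\delta_a}.
\]
So the two sums agree at $\mu=-\hbar/2$. The exponential factors involve only $q_r$, since $m_i\ge2$ for $i<r$.
\end{proof}

\section{Comparison of types B and C}\label{s:comparison}

Let $c$ be as in Proposition \ref{prop:J}. Define operators on $H[q]$ by $C_i=h_i\circ{}$ for $i<r$, and $C_r=(h_r-cq_r)\circ{}$. Let $L^Y$ and $L^\mu$ be the fundamental solutions corresponding to $J^Y$ and $J^\mu$, and put
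\[
L'=e^{-cq_r/\hbar}L^Y,\qquad L''=L^\mu\big|_{\mu=-\hbar/2},\qquad G=(L')^{-1}L''=\sum_dq^dG_d .
\]
Then $G_0$ is the identity, and $G(1)=1$ by Proposition \ref{prop:J}. By (\ref{E:qde}) and Theorem \ref{thm:linear},
\[
\hbar\,\theta_iL'+h_iL'=L'C_i,\qquad\hbar\,\theta_iL''+h_iL''=L''\big(A_i-\tfrac\hbar2B_i\big).
\]
Therefore
\begin{equation}\label{E:gauge}
\hbar\,\theta_iG=G\big(A_i-\tfrac\hbar2B_i\big)-C_iG .
\end{equation}

\begin{lemma}\label{lemma:const}
The operator $G$ does not depend on $\hbar$.
\end{lemma}

\begin{proof}
We first show that each $G_d$ is polynomial in $\hbar$. Consider the differential operators
\[
\nabla_i'=\hbar\,\theta_i+C_i,\qquad\nabla_i''=\hbar\,\theta_i+A_i-\tfrac\hbar2B_i
\]
on $H_K[\hbar][[q]]$. Equation (\ref{E:gauge}) says that $G\nabla''_i=\nabla'_iG$. Hence $G$ sends $P_w(\nabla'')1$ to $P_w(\nabla')1$. At $q=0$ the element $P_w(\nabla'')1$ reduces to $P_w(h)$. By (\ref{E:cyclic}) these elements form a basis of $H_K[\hbar][[q]]$ over $K[\hbar][[q]]$. Their images lie in the same module, so $G$ preserves it.

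Now let $d\ne0$, and assume that $G_{d'}$ is independent of $\hbar$ for all $d'<d$. Choose $i$ with $d_i\ne0$. At $q=0$ both $A_i$ and $C_i$ are the cup product with $h_i$, and $B_i$ vanishes. So the coefficient of $q^d$ in (\ref{E:gauge}) shows that
\[
\hbar\,d_iG_d+h_iG_d-G_dh_i
\]
has degree at most $1$ in $\hbar$. If $G_d$ had degree $m\ge1$, this expression would have degree $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
By Lemma \ref{lemma:const} we can separate the powers of $\hbar$ in (\ref{E:gauge}):
\[
\theta_iG=-\tfrac12GB_i,\qquad GA_i=C_iG .
\]
The first system has a unique power series solution whose constant term is the identity. By (\ref{E:PhiODE}) this solution is $\Phi$. In particular $G=\Phi$ is a $\Q[t][q]$-linear automorphism of $H[q]$.

Let $\gamma_w=P_w(A)1$. Then $P_w(A)$ is $*_0$-multiplication by $\gamma_w$. Likewise $P_w(C)$ is $\circ$-multiplication by $P_w(C)1=\Phi(\gamma_w)$. So the second system gives, for every $\gamma$,
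\[
\Phi(\gamma_w*_0\gamma)=\Phi(P_w(A)\gamma)=P_w(C)\Phi(\gamma)=\Phi(\gamma_w)\circ\Phi(\gamma).
\]
By (\ref{E:cyclic}) the $\gamma_w$ form a $K[[q]]$-basis of $H_K[[q]]$. Hence $\Phi$ is multiplicative. The formula for $h_i*_\mu\gamma$ now follows from Theorem \ref{thm:linear}.
\end{proof}

The values $\Phi(h_i)$ given in the introduction follow from the definition. Indeed $\partial_j$ kills the divisor classes unless $|\eps_j|=1$. This happens only when $j=r$ and $m_r=1$, and then $\partial_rh_r=1$ and $\partial_rh_i=0$ for $i<r$.

\section{The quantum cohomology of odd symplectic flag varieties}\label{s:odd}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing from $T$ to $T'$ means setting $t_1=0$. The products $*_0$ and $*_{-t_1}$ then coincide. By Lemma \ref{lemma:BC} and (\ref{E:PhiODE}) we have $\Psi=\iota^*\Phi^{-1}$. So $\Psi$ is a surjective homomorphism, by Theorem \ref{thm:BC} and Lemma \ref{lemma:restrict}.

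Let $M_j$ be the $\Q[t_2,\dots,t_n][q]$-span of the $\sigma_w$ such that $\bar1$ lies in block $j$ of $w$. The kernel of $\iota^*$ is $\bigoplus_jM_j$, so that of $\Psi$ is $\bigoplus_j\Phi(M_j)$. For $i\ne j$ the operator $\partial_i$ does not change block $j$. Hence $1-\frac12q^{\eps_i}\partial_i$ restricts to an automorphism of $M_j$, and $\Phi(M_j)=(1-\frac12q^{\eps_j}\partial_j)M_j$. For $\sigma_w\in M_j$ we have $p_j(w)=1$ and $\partial_j\sigma_w=\sigma_{sw}$. Since $b(sw)=b(w)-1$,
\[
\big(1-\tfrac12q^{\eps_j}\partial_j\big)\sigma_w=2^{b(w)}\big(\tau_w-\tfrac14q^{\eps_j}\tau_{sw}\big)=2^{b(w)}\big(\tau_w-\bq^{\,\eps_j}\tau_{sw}\big).\qedhere
\]
\end{proof}

By the description of the kernel, the classes $\Psi(\tau_w)$ with $w\in W^{odd}$ form a basis of $\QH^*_{T'}(X)$. Applying $\Psi$ to $\tau_u\circ\tau_v$ gives
\begin{equation}\label{E:product}
\Psi(\tau_u)\star\Psi(\tau_v)=\sum_{w\in W^{odd},\ d}\big(N_{u,v}^{w,d}+N_{u,v}^{sw,d-\eps_j}\big)\,\bq^{\,d}\,\Psi(\tau_w).
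\end{equation}
Here $j$ is the block of $w$ containing the letter $1$. The second term is omitted if there is no such block, or if $d-\eps_j$ has a negative entry.

\begin{proof}[Proof of Corollary \ref{cor:grass}]
If $r=1$ and $w\in W^{odd}$, then $\partial_1\sigma_w=0$, because $p_1(w)=1$. Thus $\Psi(\tau_w)=2^{-b(w)}\xi_w$, and the formula is (\ref{E:product}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seidel}]
The Seidel product formula of Chaput, Manivel and Perrin \cite{CMP}, for the minuscule coweight of $\SO_{2n+1}$, reads
\[
\Sigma\circ\tau_w=\begin{cases}
\bq^{\,-\eps_j}\tau_{sw}&\text{if block $j$ of $w$ contains }1,\\
\bq^{\,\eps_j}\tau_{sw}&\text{if block $j$ of $w$ contains }\bar1,\\
\tau_w&\text{if $w$ contains neither letter.}
\end{cases}
\]
So $\Sigma\circ\Sigma=1$, and the ideal $(\Sigma-1)$ is spanned over $\Q[q^{\pm1}]$ by the basis of $\ker\Psi$ in Theorem \ref{thm:main}. The quotient is the direct factor defined by the idempotent $(1+\Sigma)/2$.
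\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chev}]
Put $\mu=-t_1$ in Theorem \ref{thm:BC} and apply Lemma \ref{lemma:restrict}. The $h_i$ separate the $T$-fixed points of $X$, so their $\star$-monomials span $H^*_T(X)\otimes_{\Q[t]}K[[q]]$. Therefore the operators $h_i\star$ determine all products.
\end{proof}

\section{Application: positivity and Conjecture $\cO$}\label{s:O}

Let $\rho$ be the spectral radius of the operator $c_1(X)\star$ on $H^*(X)$ at $q=1$. Conjecture $\cO$ \cite{GGI} makes two assertions. First, $\rho$ is an eigenvalue of multiplicity one. Second, every eigenvalue of modulus $\rho$ equals $\rho\zeta$ with $\zeta^m=1$, where $m$ is the Fano index. For $X$ the index is $m=\gcd(m_1,\dots,m_r)$.

As in \cite{CL,LMS} we use the Perron-Frobenius theorem. A matrix with nonnegative entries defines a directed graph, with an edge for each nonzero entry. Suppose that this graph is strongly connected, and let its \emph{period} $\pi$ be the greatest common divisor of the lengths of its closed walks. Then the eigenvalues of largest modulus are simple, and they are the products of the spectral radius with the $\pi$-th roots of unity.

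\begin{proof}[Proof of Corollary \ref{cor:O}]
The non-equivariant GW invariants of the homogeneous space $Y$ are nonnegative integers. So part (a) follows from (\ref{E:product}).

For (b), the hypothesis gives $\Psi(h_i)=h_i$, so $\Psi(c_1(Y))=c_1(X)$. Set $q=1$. Let $\mathcal G_Y$ be the graph of $c_1(Y)\circ$ in the basis $\tau_w$. It does not depend on the positive values given to the quantum parameters. Cheong and Li \cite{CL} proved that $\mathcal G_Y$ is strongly connected, and that its period is the Fano index of $Y$. This index divides $m_i$ for all $i<r$.

The matrix of $c_1(X)\star$ in the basis $\Psi(\tau_w)$, $w\in W^{odd}$, is nonnegative. Let $\mathcal G_X$ be its graph. For $w\notin W^{odd}$, the class $\Psi(\tau_w)$ is a positive multiple of $\Psi(\tau_{sw})$. So the map $W^P\to W^{odd}$ which fixes $W^{odd}$ and sends every other $w$ to $sw$ takes edges of $\mathcal G_Y$ to edges of $\mathcal G_X$. Hence $\mathcal G_X$ is strongly connected, and its period $\pi$ divides $m_i$ for all $i<r$.

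Since $c_1(Y)$ is ample, every Bruhat cover in $W^P$ is an edge of $\mathcal G_Y$. A saturated chain from the identity to $z$ maps to a closed walk in $\mathcal G_X$, because $sz$ is the identity. By Lemma \ref{lemma:length} its length is $\ell(z)=|\eps_1|=m_1+\dots+m_r$. So $\pi$ also divides $m_r$, and therefore it divides the Fano index of $X$. The Perron-Frobenius theorem finishes the proof.
\end{proof}

When $m_r=1$ we have $c_1(X)=\Psi(c_1(Y))-q_r/2$. The argument above does not apply, and we leave Conjecture $\cO$ open in this case.

\section{Examples}\label{s:examples}

All examples are non-equivariant.

\begin{example}
Let $r=k=1$. Then $X=\mathbb P^{2n-2}$, and $Y$ is a quadric of dimension $2n-1$, with point class $\tau_{\bar1}$. In $\QH^*(Y)$ we have $h^{2n-1}=2\tau_{\bar1}+2\bq$. The kernel of $\Psi$ is spanned by $\tau_{\bar1}-\bq$. So we recover the relation $h^{2n-1}=4\bq=q$ of projective space.
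\end{example}

\begin{example}
Let $X=\IG(2,5)$ and $Y=\OG(2,7)$. The Chevalley formula of $Y$ gives
\begin{align*}
h\circ\tau_{2\bar3}&=2\tau_{3\bar2}+\tau_{2\bar1}+\bq, &
h\circ\tau_{3\bar2}&=2\tau_{\bar3\bar2}+\tau_{3\bar1}+\bq\,\tau_{13},\\
h\circ\tau_{1\bar2}&=\tau_{3\bar2}+2\tau_{2\bar1}, &
h\circ\tau_{\bar3\bar2}&=\tau_{\bar3\bar1}+\bq\,\tau_{1\bar3}.
\end{align*}
The map $\Psi$ identifies $\tau_{a\bar1}$ with $\bq\,\tau_{1a}$. Using $\xi_w=2^{b(w)}\Psi(\tau_w)$ and $q=4\bq$, we get
\begin{align*}
h\star\xi_{2\bar3}&=2\xi_{3\bar2}+q, &
h\star\xi_{3\bar2}&=\xi_{\bar3\bar2}+q\,\xi_{13},\\
h\star\xi_{1\bar2}&=\xi_{3\bar2}+q, &
h\star\xi_{\bar3\bar2}&=q\,\xi_{1\bar3}.
\end{align*}
After transposing to the dual basis $[X(w)]$, these products agree with the table in \cite{MS}.
\end{example}

\begin{example}
Let $X=\IF(1,2;3)$, the blow-up of $\mathbb P^2$ at a point, so that $Y=\SO_5/B$. The ring $\QH^*(X)$ has the relations
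\[
h_1\star(h_1-h_2)=q_1,\qquad h_2\star h_2=q_2(h_1-h_2).
\]
The second relation shows that the basis $\xi_w$ can have negative structure constants when $r>1$. Here $\Psi(h_1)=h_1$ and $\Psi(h_2)=h_2+q_2/2$, and the sign disappears:
\[
\Psi(h_2)\star\Psi(h_2)=q_2h_1+q_2^2/4 .
\]
The classes $y_1=\Psi(h_1)$ and $y_2=\Psi(h_2-h_1)$ satisfy $y_1^2+y_2^2=2\bq_1+4\bq_2^{\,2}$. This is the quadratic relation of $\QH^*(\SO_5/B)$.
\end{example}

\end{document}
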